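\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,url}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Cl}[1]{\ensuremath{\mathcal{#1}}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[Thm]{Example}

\begin{document}

\title{Stone quotients without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Almeida and Kl\'ima proved that, for Stone topological algebras over
  any topological signature, the property of being residually in a
  Stone pseudovariety is inherited by Stone quotients. Their argument
  passes through a duality theory for such algebras. We give a short
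  self-contained proof that needs no duality. It rests on the remark
  that the syntactic congruence of a clopen set is the kernel of a
  continuous mapping into a power of the two-point space. The argument
  also shows that residual closure commutes with intersections, and it
  yields generators for the least Stone pseudovariety with a
  prescribed residual closure.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Residual properties of algebras are usually lost on passing to
quotients: free groups are residually finite, and every group is a
quotient of one. Compactness alone does not repair this, for the unit
interval is a continuous image of the Cantor set. Gehrke
\cite[Theorem~4.3]{Gehrke} showed that, for profinite algebras, the
topological obstruction seen in this example is the only one: a
quotient whose underlying space is a Stone space is again profinite.

Motivated by the recognition of languages that are not regular,
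Almeida and Kl\'ima \cite{AK} replaced finite algebras by the members
of an arbitrary Stone pseudovariety~\Cl S, and allowed the operation
symbols of each arity to form an arbitrary topological space. Their
main theorem \cite[Theorem~6.1]{AK} states that the class of
residually~\Cl S Stone topological algebras is closed under Stone
quotients. To prove it, they characterize the Boolean algebras of
subsets of an algebra whose ultrafilter spaces inherit continuous
operations. They then show that these Boolean algebras are closed
under intersection and that inclusions between them dualize to
homomorphisms. This takes about a dozen intermediate results
\cite[Sections~4 and~5]{AK}, and we know of no other proof of the full
theorem in the literature.

The closest precedent for our argument is the proof of the profinite
case by Almeida, Goulet-Ouellet, and Kl\'ima \cite[Theorems~4.1
and~4.2]{AGK}, from which we take the idea of using syntactic
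congruences of clopen sets. In that case the syntactic quotients are
finite. In general they are infinite, and one has to know that they
are Stone topological algebras before the closure properties of~\Cl S
can be applied to them. Syntactic Stone topological algebras do appear
in later work of Almeida and Kl\'ima \cite[Section~4, especially
Proposition~4.7]{AK2}, but they are constructed there by means of the
duality theory of~\cite{AK}.

The purpose of this note is to show that this theory can be bypassed.
Given a clopen subset $L$ of a Stone topological algebra, we record
for each element which translations send it into~$L$. This defines a
continuous mapping into a power of $\{0,1\}$, whose image is thus a
Stone space. The image inherits its operations as any quotient algebra
does, and their continuity, jointly in the symbol and the arguments,
comes from the fact that projection along a compact factor is closed.
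One compactness argument then gives the theorem in its full
generality. Apart from textbook topology, no outside result is used.
The duality theorems of~\cite{AK}, which have other uses, are not
reproved here.

Section~\ref{sec:prelims} fixes the terminology, and
Section~\ref{sec:syntactic} carries out the construction just
described. The theorem is proved in Section~\ref{sec:quotients}.
Section~\ref{sec:varieties} draws some consequences for Stone
varieties.

\section{Preliminaries}
\label{sec:prelims}

Our conventions are those of~\cite{AK,SZ}. Compact spaces are
Hausdorff, and a \emph{Stone space} is a compact space with a basis of
clopen sets. Throughout, $\Omega=(\Omega_n)_{n\ge0}$ is a fixed
\emph{topological signature}, that is, a sequence of topological
spaces, on which no condition is imposed. A \emph{topological algebra}
is a nonempty space $S$ with continuous mappings
$E_n^S:\Omega_n\times S^n\to S$ for $n\ge0$. It is a \emph{Stone
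  topological algebra} if $S$ is a Stone space. A \emph{Stone
  quotient} of~$S$ is a Stone topological algebra onto which $S$ maps
by a continuous homomorphism.

A nonempty class \Cl S of Stone topological algebras is a \emph{Stone
  pseudovariety} if Stone quotients, closed subalgebras, and finite
direct products of its members are again in~\Cl S. The empty product
causes no difficulty, since the one-element algebra is a Stone
quotient of every member. A topological algebra is
\emph{residually}~\Cl S if its continuous homomorphisms into members
of~\Cl S separate points.

For a mapping $\alpha$ defined on~$S$, we write $\ker\alpha$ for the
set of pairs $(s,t)$ with $\alpha(s)=\alpha(t)$. An equivalence
relation on~$S$ \emph{saturates} a subset $L$ if $L$ is a union of its
classes or, equivalently, if the relation is disjoint from
$L\times(S\setminus L)$.

We need two standard facts \cite[Theorems~3.1.12
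and~3.1.16]{Engelking}. First, a continuous mapping from a compact
space to a Hausdorff space is closed. Second, if $Y$ is compact and
$X$ is any topological space, then the projection $X\times Y\to X$ is
closed; this is a form of the tube lemma. The first fact gives the
familiar homomorphism theorem for compact algebras.

\begin{Lemma}
  \label{l:factor}
  Let $\alpha:S\to A$ and $\beta:S\to B$ be onto continuous
  homomorphisms of Stone topological algebras. If
  $\ker\alpha\subseteq\ker\beta$, then $\beta=\gamma\circ\alpha$ for
  some onto continuous homomorphism $\gamma:A\to B$.
\end{Lemma}

\begin{proof}
  The rule $\gamma(\alpha(s))=\beta(s)$ defines an onto homomorphism.
  If $C\subseteq B$ is closed, then so is
  $\gamma^{-1}(C)=\alpha(\beta^{-1}(C))$.
\end{proof}

\section{Syntactic algebras}
\label{sec:syntactic}

The \emph{translation monoid} $M$ of a topological algebra $S$
consists of the identity and all composites of mappings $S\to S$ of
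the form
\begin{displaymath}
  x\mapsto E_n^S(o,s_1,\ldots,s_{i-1},x,s_{i+1},\ldots,s_n),
\end{displaymath}
where $1\le i\le n$, $o\in\Omega_n$, and the $s_j$ lie in~$S$. Its
members are continuous. An equivalence relation on~$S$ is a congruence
if and only if every member of~$M$ preserves it, since by transitivity
the arguments of an operation may be changed one at a time.

The largest congruence saturating a set is called its \emph{syntactic
  congruence}. Its description by translations, which is verified in
the second paragraph of the next proof, is classical; see, for
instance, \cite[Lemma~3.1]{AGK}.

\begin{Prop}
  \label{p:syntactic}
  Let $L$ be a clopen subset of a Stone topological algebra~$S$. Then
  there is a continuous homomorphism $\eta_L:S\to S_L$ onto a Stone
  topological algebra whose kernel is the largest congruence on~$S$
  saturating~$L$.
\end{Prop}

\begin{proof}
  Let $\chi:S\to\{0,1\}$ be the characteristic function of~$L$, and
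  define
  \begin{displaymath}
    \eta:S\to\{0,1\}^M,\qquad
    \eta(s)=\bigl(\chi(f(s))\bigr)_{f\in M}.
  \end{displaymath}
  Each component $\chi\circ f$ is continuous, hence so is~$\eta$. Its
  image $Q$ is a compact subspace of~$\{0,1\}^M$, and is therefore a
  Stone space.

  For $f,g\in M$, the $f$-component of $\eta(g(s))$ is the
  $(f\circ g)$-component of~$\eta(s)$. Thus $M$ preserves $\ker\eta$,
  which is therefore a congruence. It saturates~$L$ because the
  component of~$\eta$ at the identity is~$\chi$. If $\theta$ is any
  congruence saturating~$L$ and $s\mathrel\theta t$, then
  $f(s)\mathrel\theta f(t)$ for all $f\in M$, whence
  $\eta(s)=\eta(t)$.

  Give $Q$ the unique algebra structure for which $\eta:S\to Q$ is a
  homomorphism. It remains to check that each $E_n^Q$ is continuous.
  Let $C\subseteq Q$ be closed. Since $Q^n$ is Hausdorff, the set
  \begin{displaymath}
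    \bigl\{(o,\mathbf q,\mathbf s)\in\Omega_n\times Q^n\times S^n:
    \eta^n(\mathbf s)=\mathbf q,\
    \eta\bigl(E_n^S(o,\mathbf s)\bigr)\in C\bigr\}
  \end{displaymath}
  is closed, where $\eta^n$ applies $\eta$ to each coordinate. As
  $\eta$ is a homomorphism onto~$Q$, the projection of this set to
  $\Omega_n\times Q^n$ is $(E_n^Q)^{-1}(C)$, which is closed because
  $S^n$ is compact. We take $S_L=Q$ and $\eta_L=\eta$.
\end{proof}

We call $S_L$ the \emph{syntactic algebra} of~$L$.

\section{Stone quotients}
\label{sec:quotients}

Syntactic algebras turn a residual property into a question of
membership. For the class of all finite algebras, the following
criterion is \cite[Theorem~4.1]{AGK}. The compactness step in its
proof is a shorter form of the argument for \cite[Lemma~3.10]{AK}.

\begin{Prop}
  \label{p:criterion}
  Let \Cl S be a Stone pseudovariety. A Stone topological algebra $S$
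  is residually~\Cl S if and only if $S_L\in\Cl S$ for every clopen
  subset $L$ of~$S$.
\end{Prop}

\begin{proof}
  Suppose that $S$ is residually~\Cl S and let $L$ be clopen. The
  kernels of the continuous homomorphisms from~$S$ into members
  of~\Cl S are closed in $S\times S$, and their complements cover the
  compact set $L\times(S\setminus L)$. Choose a finite subcover, given
  by homomorphisms $\psi_i:S\to U_i$ with $U_i\in\Cl S$
  ($i=1,\ldots,k$). Then the kernel of $\psi=(\psi_1,\ldots,\psi_k)$
  saturates~$L$, so it is contained in $\ker\eta_L$. The image $U$
  of~$\psi$ is a closed subalgebra of $U_1\times\cdots\times U_k$, so
  it belongs to~\Cl S. By Lemma~\ref{l:factor}, $S_L$ is a Stone
  quotient of~$U$, whence $S_L\in\Cl S$.

  For the converse, two distinct points of~$S$ are separated by some
  clopen set~$L$, and therefore by~$\eta_L$.
\end{proof}

The theorem of Almeida and Kl\'ima now follows.

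\begin{Thm}[{\cite[Theorem~6.1]{AK}}]
  \label{t:main}
  Let \Cl S be a Stone pseudovariety over any topological signature.
  If a Stone topological algebra $S$ is residually~\Cl S, then so is
  every Stone quotient $T$ of~$S$.
\end{Thm}

\begin{proof}
  Let $\varphi:S\to T$ be an onto continuous homomorphism, and let
  $\varphi(s)$ and $\varphi(s')$ be distinct points of~$T$. Choose a
  clopen set $K\subseteq T$ containing the first point but not the
  second, and put $L=\varphi^{-1}(K)$. By
  Proposition~\ref{p:criterion}, we have $S_L\in\Cl S$. The congruence
  $\ker\varphi$ saturates~$L$, so it is contained in $\ker\eta_L$, and
  Lemma~\ref{l:factor} gives a continuous homomorphism
  $\delta:T\to S_L$ with $\delta\circ\varphi=\eta_L$. Since $s\in L$
  and $s'\notin L$, we get
  \begin{displaymath}
    \delta(\varphi(s))=\eta_L(s)\ne\eta_L(s')=\delta(\varphi(s')).
    \qedhere
  \end{displaymath}
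\end{proof}

Like the original proof, this one produces a common Stone quotient of
$T$ and of a member $U$ of~\Cl S:
\begin{displaymath}
  \xymatrix{
    S \ar[r]^\varphi \ar[d]_\psi \ar[rd]^{\eta_L}
    & T \ar[d]^\delta \\
    U \ar[r] & S_L
  }
\end{displaymath}
In~\cite{AK}, the lower right corner is the dual of the Boolean
algebra of all clopen sets saturated by both $\ker\varphi$
and~$\ker\psi$, and most of the work goes into defining operations on
its ultrafilters and proving them continuous. Here that corner depends
only on~$L$, and its operations come directly from~$S$.

\section{Consequences for Stone varieties}
\label{sec:varieties}

A \emph{Stone variety} is a Stone pseudovariety that is closed under
all direct products. The \emph{residual closure} $\widehat{\Cl S}$ of
a Stone pseudovariety \Cl S consists of the Stone topological algebras
that are residually~\Cl S. The next two statements are due to Almeida
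and Kl\'ima \cite[Corollary~6.2, Proposition~6.3, and
Theorem~6.4]{AK}, who obtain the second by another duality argument.

\begin{Cor}
  \label{c:variety}
  For a Stone pseudovariety \Cl S, the class $\widehat{\Cl S}$ is the
  least Stone variety containing~\Cl S.
\end{Cor}

\begin{proof}
  The class $\widehat{\Cl S}$ contains~\Cl S and is closed under Stone
  quotients by Theorem~\ref{t:main}. It is closed under closed
  subalgebras and products, as one sees by restricting separating
  homomorphisms and by composing them with projections. Choosing one
  separating homomorphism for each pair of distinct points embeds a
  member of~$\widehat{\Cl S}$ as a closed subalgebra of a product of
  members of~\Cl S. Hence every Stone variety containing~\Cl S
  contains~$\widehat{\Cl S}$.
\end{proof}

\begin{Cor}
  \label{c:intersection}
  If \Cl S is the intersection of a nonempty family
  $(\Cl S_i)_{i\in I}$ of Stone pseudovarieties, then
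  $\widehat{\Cl S}=\bigcap_{i\in I}\widehat{\Cl S_i}$.
\end{Cor}

\begin{proof}
  The class \Cl S is a Stone pseudovariety. By
  Proposition~\ref{p:criterion}, each side consists of the Stone
  topological algebras $S$ such that $S_L\in\Cl S_i$ for all $i\in I$
  and all clopen $L\subseteq S$.
\end{proof}

Among the Stone pseudovarieties with a given residual closure there is
a least one \cite[Corollary~6.5]{AK}. It is identified in
\cite[Theorem~6.6]{AK} when the closure consists of profinite
algebras. Proposition~\ref{p:criterion} provides generators for it in
all cases.

\begin{Cor}
  \label{c:minimum}
  Let \Cl V be a Stone variety, and let $\Cl V_0$ be the least Stone
  pseudovariety containing $S_L$ for all $S\in\Cl V$ and all clopen
  $L\subseteq S$. Then $\Cl V_0\subseteq\Cl V$, and a Stone
  pseudovariety \Cl S satisfies $\widehat{\Cl S}=\Cl V$ if and only if
  $\Cl V_0\subseteq\Cl S\subseteq\Cl V$.
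\end{Cor}

\begin{proof}
  Each $S_L$ is a Stone quotient of~$S$, so $\Cl V_0\subseteq\Cl V$.
  By Proposition~\ref{p:criterion}, the inclusion
  $\Cl V\subseteq\widehat{\Cl S}$ is equivalent to
  $\Cl V_0\subseteq\Cl S$. By Corollary~\ref{c:variety}, the inclusion
  $\widehat{\Cl S}\subseteq\Cl V$ is equivalent to
  $\Cl S\subseteq\Cl V$.
\end{proof}

For a single unary operation, the mapping in the proof of
Proposition~\ref{p:syntactic} amounts to the coding of points by their
itineraries that is familiar from symbolic dynamics. This suggests a
simple example of an infinite syntactic algebra.

\begin{eg}
  \label{eg:shift}
  Let $S$ be the space of sequences $x=(x_n)_{n\ge0}$ in $\{0,1\}$,
  with the shift $\sigma(x)_n=x_{n+1}$ as its only operation, and let
  $L=\{x\in S:x_0=1\}$. The translations are the powers of~$\sigma$,
  and the $\sigma^n$-component of $\eta_L(x)$ is~$x_n$. Thus $\eta_L$
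  is an isomorphism of topological algebras. By
  Proposition~\ref{p:criterion}, $S$ is residually in a Stone
  pseudovariety only if it belongs to it. In particular, $S$ is not
  profinite.
\end{eg}

\end{document}
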